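# Sum-of-subtree clustering: a 1.443-approximation, hardness of approximation, and approximation schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein gave a 3.42-approximation for hierarchically clustering a metric space so as to minimize the sum of the minimum spanning tree lengths of the clusters. We improve the ratio to 1/ln 2 + ε, where 1/ln 2 < 1.443. We also show that every ratio below 1 + 1/(5e) ≈ 1.0736 is NP-hard to achieve, confirming his suspicion that no approximation scheme exists. We do obtain approximation schemes in three settings: doubling metrics, arbitrary metrics when a cluster's tree may pass through other input points, and the sum-of-perimeters objective in the Euclidean plane.

## 1. Introduction

A *hierarchy* on a set X of n ≥ 2 points is a rooted tree with leaf set X in which every internal node has two children. We identify each node with its *cluster*, the set of leaves below it. The *f-cost* of a hierarchy is the sum of f(C) over its clusters. We consider three functions f:

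- m(C) is the length of a minimum spanning tree (MST) with vertex set C.
- st(C) is the length of a shortest tree that contains C and may use other points of X.
- per(C), for X ⊂ ℝ², is the perimeter of the convex hull of C. A segment has perimeter twice its length.

### Previous results

Eppstein [3] introduced the spanning tree problem, proved it NP-hard, and gave an algorithm with ratio 2 log_{3/2} 2 ≈ 3.42. It runs in O(n log n) time given an MST. He asked for a better ratio, and suspected that the problem is hard to approximate within some fixed factor greater than 1.

His analysis charges each cluster for a subtree that may contain points outside the cluster. It therefore applies directly to st, and appears to lose a further factor of 2 for m. We beat 3.42 under both readings.

For per, he obtained a large unspecified constant in O(n log n) time. Poon and Thite [9] gave an approximation scheme for the related problem of Euclidean pants decomposition. Eppstein observed that their technique relies on disjoint curves, whereas optimal clusters can have overlapping hulls.

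I know of no later improvement to these clustering bounds.

### New results

Let ε > 0 be any fixed constant.

**Theorem 1 (main result).** The minimum m-cost has a deterministic polynomial-time (1/ln 2 + ε)-approximation in every metric space. In metrics of bounded doubling dimension it has a deterministic polynomial-time (1 + ε)-approximation.

**Theorem 2.** The minimum st-cost has a deterministic polynomial-time (1 + ε)-approximation in every metric space. Moreover, given an MST, one can compute in O_ε(n log n) time a random hierarchy whose expected m-cost is at most 2 + ε times the minimum.

**Theorem 3.** It is NP-hard to approximate the minimum m-cost within any constant factor less than 1 + 1/(5e), even when all nonzero distances lie in {1, 3/2, 2}.

**Theorem 4.** The minimum per-cost has a deterministic (1 + ε)-approximation running in O_ε(n log n) time.

The polynomial time bounds are for rational distance matrices, and their exponents grow very quickly as ε decreases. The O_ε(n log n) bounds use the model of [3], with arithmetic and bit operations on coordinates. Pants decompositions and hyperbolic perimeters are not treated here.

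### Outline of the main proof

Section 3 turns any spanning tree into a hierarchy. Each edge pays once for every level it survives, plus a surcharge that is roughly the logarithm of the degree of its endpoints. Section 4 chooses the spanning tree to minimize this charge, using degree-bounded matroid bases. To show that a cheap tree exists, we cut an optimal hierarchy at a random time. The constant comes from ∫₀¹ dx/(1+x) = ln 2. The few very long edges are handled by enumeration.

## 2. Preliminaries

Logarithms are to base 2. We write w_e for the length of an edge and w(F) for the total length of an edge set. Doubling and shortcutting shows that any tree containing a set S has length at least m(S)/2. In particular,

$$m(S)\le 2\,\mathrm{st}(S)\le 2\,\mathrm{st}(C)\le 2m(C)\qquad\text{for }S\subseteq C. \tag{1}$$

We use Gibbs' inequality in this form: if Σ_{e∈F} 2^{−ℓ_e} ≤ 1, then

$$\sum_{e\in F} w_e\log\frac{w(F)}{w_e}\le\sum_{e\in F} w_e\ell_e. \tag{2}$$

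The root of a hierarchy has depth 0. Let P_t be the partition consisting of the clusters of depth t and the leaves of smaller depth. Then |P_t| ≤ 2^t. Let c_t be the total cost of the members of P_t, so the hierarchy costs Σ_t c_t.

**Lemma 5 (Eppstein [3]).** Let w₁ ≥ w₂ ≥ … be the edge lengths of an MST of Y ⊆ X. Under m, every hierarchy on Y satisfies

$$c_t\ge\sum_{i\ge 2^t}w_i,\qquad \sum_t c_t\ge\frac12\sum_i w_i\log\frac{m(Y)}{w_i}.$$

For Y = X the same holds under st.

*Proof.* The trees of the members of P_t together form a graph on Y with at most 2^t components. A shortest such graph is the MST without its 2^t − 1 longest edges. This gives the first bound. Summing it over t gives Σ_i w_i(1 + ⌊log i⌋). Now apply (2) with ℓ_i = 1 + 2⌊log i⌋. ∎

## 3. From a spanning tree to a hierarchy

The next construction combines heavy paths [10] with bisection by cumulative weight, familiar from nearly optimal search trees [8].

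**Lemma 6.** Let 0 < ε ≤ 1, let T be a spanning tree of Y ⊆ X, and suppose Σ_{e∈T} 2^{−ℓ_e} ≤ 1. Put

$$U=\sum_{e\in T}w_e\bigl((1+2\varepsilon)\ell_e+11+2\log(1/\varepsilon)\bigr).$$

From T alone one can generate, in O(|Y| log |Y|) time, a random hierarchy on Y with the following properties.

(a) The minimal subtrees of T containing the clusters have expected total length at most U.

(b) If numbers g_e satisfy Σ_{e∋v} 2^{−g_e} ≤ 1 at every vertex v, the expected m-cost is at most U + Σ_e w_e g_e.

Either bound can also be attained deterministically in polynomial time.

*Proof.* Assume |Y| ≥ 2, scale so that w(T) = 1, and root T. For a nonroot vertex v, let w_v and g_v be the values on its parent edge. Let μ_v be the sum of w_u over all descendants u of v, including v. Put E = Σ_v w_v log(1/w_v). By (2), E ≤ Σ_e w_e ℓ_e.

**Ordering the vertices.** Order the children of each vertex so that one with largest μ comes last. Call the other children *minor*. Each minor vertex has a sibling with at least the same μ. So if v has h minor ancestors, counting itself, then 2^h w_v ≤ 1. Let M_u be the sum of μ_s over the minor children s of u. It follows that

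$$\sum_u M_u=\sum_{s\text{ minor}}\mu_s\le E. \tag{3}$$

For minor s, let π_s be the path that starts at the parent of s, passes through s, and follows last children down to a leaf. Let ρ_s be its length. These paths are edge-disjoint, so Σρ_s ≤ 1. Also w_s ≤ ρ_s ≤ μ_s.

Traverse T depth-first at unit speed, and place each vertex on the real line at the time of its first visit. All positions lie in [0,2). Let v⁻ be the vertex just before v, and let p_v be the gap between their positions. There are two cases:

- If v is a first child, then v⁻ is its parent and p_v = w_v.
- If v has previous sibling s, then v⁻ is the leaf of π_s and p_v = w_v + ρ_s.

**The hierarchy.** Shift all positions by one uniformly random number in [0,2). The clusters are the distinct nonempty sets of vertices lying in the half-open dyadic subintervals of [0,4). This one-dimensional compressed quadtree can be built in O(|Y| log |Y|) time.

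Each v lies in at most log(1/w_v) + 3 dyadic intervals longer than w_v. These include all the intervals containing both v⁻ and v.

Suppose z lies at distance D ≥ p_v to the left of v. For a dyadic length x ≤ 2, the probability that z and v lie in different intervals of length x is at most min(1, D/x). Sum this over x > p_v. The expected number of dyadic intervals containing v⁻ and v but not z is then at most log(D/p_v) + 3.

Now let v have parent u and previous sibling s. On the line, u is at distance at most 2M_u + w_v from v, and s is at distance at most 2μ_s + w_v. Since p_v = ρ_s + w_v, the expected number of intervals containing v⁻ and v is at most

$$\log(M_u/w_s)+4\ \text{ for those missing }u,\qquad \log(\mu_s/\rho_s)+4\ \text{ for those missing }s. \tag{4}$$

The inequality log x ≤ εx + log(1/ε) gives

$$\rho_s\log(\mu_s/\rho_s)\le\varepsilon\mu_s+\rho_s\log(1/\varepsilon), \tag{5}$$

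$$w_s\log(M_u/w_s)\le w_sg_s+\varepsilon2^{-g_s}M_u+w_s\log(1/\varepsilon). \tag{6}$$

**Proof of (b).** Span a cluster C by joining each of its vertices v, except the first, to an earlier vertex of C. If the parent of v is in C, use the parent edge, of length w_v. Otherwise v has a previous sibling s. If s ∈ C, join v to s at cost at most w_v + w_s. If s ∉ C, join v to v⁻ at cost at most w_v + ρ_s.

Over all clusters, the terms w_v total at most E + 3. By (3)–(6), the terms ρ_s have expected total at most εE + 4 + log(1/ε). The terms w_s have expected total at most Σ_e w_e g_e + εE + 4 + log(1/ε). Adding these proves (b).

**Proof of (a).** Let I be a dyadic interval with cluster C. Take the parent edge of every nonroot v ∈ C with w_v < |I|. Also take π_s whenever v⁻ and v lie in C and v has a previous sibling s ∉ C.

These edges connect each nonfirst v ∈ C to an earlier vertex of C. Indeed, the parent edge of v is taken. If v has a previous sibling s ∈ C, then w_s < |I|, so the parent edge of s is taken too. By (3)–(5), the expected total length is at most (1+ε)E + 7 + log(1/ε) ≤ U.

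**Derandomization.** Every cluster is a contiguous segment of the fixed vertex order. For either objective, dynamic programming over segments finds the best hierarchy of this form. ∎

## 4. Proof of Theorem 1

Take ε = 1/k for an integer k ≥ 10. Put θ = ln 2 − 2ε in general, and θ = 1 − 3ε in the doubling case. We prove the ratio 1/θ + O(ε), where O(·) hides absolute constants. Rescaling ε then gives the theorem.

In the doubling case there is a constant Δ such that, in any MST of any subset, each vertex meets at most Δ edges with lengths in any range (x, 2x]. This is because the other endpoints of those edges lie in a ball of radius 2x and, by minimality of the tree, are pairwise more than x apart.

Fix an integer A so large that every a ≥ A satisfies

$$\varepsilon a\ge 11+2\log k,\qquad 1+ka2^{a+2}\le2^{2a-1},\qquad \sum_{L>a}8(L+1)2^{k-\varepsilon L}\le\varepsilon. \tag{7}$$

In the doubling case require also εA ≥ 1 + log(kΔ).

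For the analysis, fix an optimal hierarchy H*, of cost OPT, and an MST M_C for each of its clusters. The symbols P_t and c_t now refer to H*. An *occurrence* is a pair (C,e) with e ∈ M_C, and its length is w_e. The lengths of all occurrences sum to OPT. Put W = m(X) ≤ OPT and r(b) = W·2^{−b}.

### 4.1 Choosing a length threshold

Let λ(b,t) be the total length of the occurrences (C,e) with C ∈ P_t and w_e ≤ r(b). Let N(R) be the number of occurrences longer than R.

**Lemma 7.** There is a constant A′ = A′(k,A) such that some integer a ∈ [A, A′] satisfies

$$\sum_{i\equiv a\ (\mathrm{mod}\ k)}r(i)\,N(r(i))\le2\varepsilon\,\mathrm{OPT}, \tag{8}$$

$$\sum_{t<ka}\lambda(a,t)+ka2^k\lambda(a,0)\le7\varepsilon\,\mathrm{OPT}. \tag{9}$$

*Proof.* An occurrence of length w contributes at most 2w to Σ_{i∈ℤ} r(i)N(r(i)). So some residue class modulo k satisfies (8). Choose a₀ ∈ [A, A+k) in that class. Put a_i = a₀(4k²+1)^i and J = k²2^k. All the a_i lie in the same class.

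Lemma 5 gives Σ_{b≥1} λ(b,0) ≤ 2 OPT. Since λ(b,0) is nonincreasing in b and a_i − a_{i−1} ≥ a_i/2,

$$\sum_{i=1}^J a_i\lambda(a_i,0)\le4\,\mathrm{OPT}. \tag{10}$$

Next we claim that λ(b,t) ≤ 8 OPT/b whenever t ≤ b/4. The members C of P_t with m(C) < r(b/2) contribute at most 2^t r(b/2) ≤ W·2^{−b/4} ≤ 4W/b. In any other member, each counted edge has log(m(C)/w_e) ≥ b/2. Lemma 5, applied to the disjoint subhierarchies below these members, bounds their contribution by 4 OPT/b. This proves the claim.

Write λ(a_i,t) = [λ(a_i,t) − λ(a_{i+1},t)] + λ(a_{i+1},t). Summed over all i and t, the bracketed terms count each occurrence at most once. Since ka_i ≤ a_{i+1}/4, the claim gives

$$\sum_{i=1}^J\sum_{t<ka_i}\lambda(a_i,t)\le \mathrm{OPT}+\sum_{i=1}^J\frac{8ka_i}{a_{i+1}}\mathrm{OPT}\le(1+2\varepsilon J)\,\mathrm{OPT}.$$

Together with (10), this shows that the left side of (9), averaged over a₁,…,a_J, is at most (1/J + 2ε + 4ε) OPT ≤ 7ε OPT. ∎

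Fix this a. The algorithm will try every value in [A, A′]. Call an edge *long* if its length exceeds r(a), and *short* otherwise. Splitting the occurrences accordingly, write OPT = OPT_long + OPT_short.

### 4.2 A cheap forest of short edges

For L ∈ {a+k, a+2k, …}, *band L* consists of the pairs of points at distance in (r(L), r(L−k)]. Let G_L be the multigraph with these edges, after contracting all pairs at distance at most r(L).

A *basis* of G_L is a maximal forest. By Kruskal's algorithm, its size equals the number of edges of M_X in band L. This is at most W/r(L) = 2^L.

A *connector* is a basis B of G_L with labels j_e ∈ {0,…,L} such that, for every j, each original point of X meets at most 2^j edges with label j. Its *price* is Σ_{e∈B} w_e(L + j_e).

**Lemma 8.** Let OPT_L be the total length of the occurrences in band L, and put R = r(L−k). There is a connector of price at most

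$$\frac{\mathrm{OPT}_L+2R\,N(R)}{\theta}+6L\,2^{k-\varepsilon L}\,\mathrm{OPT}.$$

*Proof.* Put r = r(L) and s = ⌈εL⌉. By (7), s + 1 ≤ 2εL.

For an internal cluster C of H*, let y(C) be the least nonnegative integer such that each vertex meets at most 2^{y(C)} edges of M_C in band L. If y(C) ≥ 1, then

$$2^{y(C)}\le 2m(C)/r. \tag{11}$$

Give each internal cluster C the *duration* 1/(L + y(C)), and give each leaf infinite duration. Let τ(C) be the sum of the durations of the proper ancestors of C. The cluster is *alive* during the half-open interval that starts at τ(C) and lasts for its duration. At every time, the living clusters partition X.

**Few clusters start before time θ.** Call a cluster *early* if its depth is less than L − s, or if for some i ≥ 1 its i-th ancestor D has y(D) > s + i.

There are fewer than 2^{L−s} = 2^{−s}W/r clusters of the first kind. A given D accounts for fewer than 2^{y(D)−s} clusters of the second kind, and for none if y(D) = 0. By (11), the number of early clusters is at most

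$$3\cdot2^{-s}\,\mathrm{OPT}/r. \tag{12}$$

If C is not early, then

$$\tau(C)\ge\sum_{i=1}^{L-s}\frac1{L+s+i}\ge\ln\frac{2L+1}{L+s+1}\ge\ln2-2\varepsilon.$$

In the doubling case every y(D) is at most ⌈log(kΔ)⌉ ≤ εL. There we get the stronger bound τ(C) ≥ (L−s)/((1+ε)L) ≥ 1 − 3ε. In both cases, every cluster with τ(C) < θ is early.

**Cutting at a random time.** Choose a time uniformly from [0,θ), and let Q be the partition into living clusters. Its size is bounded by (12). Each internal cluster satisfies

$$\Pr[C\in Q]\le\frac1{\theta\,(L+y(C))}. \tag{13}$$

Let K be the forest ⋃_{C∈Q} M_C. Among its edges in band L, choose a maximal subset B₁ that is a forest in G_L. Label each chosen edge of M_C by min(y(C), L). Extend B₁ to a basis by adding a set B₂ of edges, all with label L.

The result is a connector. For j < L, the bound at a point follows from the definition of y, because the point lies in only one member of Q. For j = L it holds because a basis has at most 2^L edges.

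By (13), the expected price of B₁ is at most OPT_L/θ.

Let h be the number of edges of K longer than R. Deleting them leaves |Q| + h components. After contraction, each of these lies in a single component of the spanning subgraph of G_L with edge set B₁. Hence |B₂| ≤ |Q| + h. Each edge of B₂ has price at most 2LR, and (13) gives 𝔼h ≤ N(R)/(θL). Using (12) and R = 2^k r, the expected price of B₂ is at most

$$2R\,N(R)/\theta+6L\,2^{k-s}\,\mathrm{OPT}.$$

Some outcome has price at most the expectation. ∎

To compute a forest of this price we use the following special case of a theorem of Király, Lau and Singh [7].

> Consider a matroid with element costs and a family of subsets with integer upper bounds, where each element lies in at most two of the subsets. Suppose some basis obeys all the bounds. Then one can find in polynomial time a basis that costs no more than the cheapest such basis and exceeds each bound by at most 3.

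For each nonempty band, apply this to the graphic matroid of G_L with L + 1 parallel copies of each edge, one per label. Impose one bound for each pair of a point and a label. Each copy lies in two constraints, and L is polynomially bounded in the input length.

Let F be the union of the resulting labelled bases. By induction from the shortest band, F is a forest on X with the same components as the graph of short edges. It has three further properties:

- **(F1)** In band L it has at most 2^L edges, and each point meets at most 2^j + 3 ≤ 4·2^j of those with label j.
- **(F2)** w(F) ≤ 2^k λ(a,0), since F and M_X have equally many edges in each band.
- **(F3)** Its total price is at most OPT_short/θ + O(ε) OPT, by Lemma 8, (7) and (8).

### 4.3 The algorithm

For every a ∈ [A, A′], compute F. Then enumerate all *candidates*, each consisting of:

- a set Z ⊆ X of at most 2^{ka+a+2} points that meets every component of F;
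- a hierarchy on Z;
- a partition of Z into clusters of that hierarchy, called the *bottom* sets.

The proper ancestors of the bottom sets are the *upper* sets. For fixed ε there are polynomially many candidates.

Given a candidate, delete edges of F until each component contains exactly one point of Z. To do so, repeatedly delete an edge on a path between two points of Z. Let T_z be the resulting tree containing z. For S ⊆ Z, let Ŝ be the union of the vertex sets of the trees T_z with z ∈ S.

Replace each upper or bottom set S by Ŝ. For each bottom set S, an MST of S together with the trees T_z, z ∈ S, is a spanning tree of Ŝ. Complete the hierarchy below Ŝ by applying the deterministic form of Lemma 6(b) to this tree.

Output the cheapest hierarchy found.

### 4.4 A good candidate

Take a from Lemma 7, and choose t < ka with c_t ≤ OPT/(ka). Let Z consist of one arbitrary point and the endpoints of all long edges of the trees M_C with C of depth at most t.

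By (1), each M_C has length at most 2W, so it has fewer than 2^{a+1} long edges. Thus Z obeys the size bound. The set Z meets every component of F, because it is nonempty and contains the endpoints of all long edges of M_X.

For C ∈ P_t, only C and its ancestors contribute endpoints to C ∩ Z. So by (7),

$$|C\cap Z|\le1+ka2^{a+2}\le2^{2a-1}. \tag{14}$$

Restrict H* to Z, discarding empty and repeated sets. Take the nonempty sets C ∩ Z with C ∈ P_t as the bottom sets.

**Cost of the upper sets.** Let C have depth less than t. Delete the long edges of M_C. In each remaining component, span its points of Z at cost at most twice the component's length. Restoring the long edges, whose endpoints all lie in Z, now connects C ∩ Z. Hence m(C ∩ Z) is at most the long length of M_C plus twice its short length.

Passing from S to Ŝ adds at most w(F) in total at each depth. By (F2) and (9), the upper sets therefore cost at most

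$$\mathrm{OPT}_{\rm long}+2\sum_{t'<t}\lambda(a,t')+t\,w(F)\le \mathrm{OPT}_{\rm long}+14\varepsilon\,\mathrm{OPT}.$$

**Cost of the remaining clusters.** In Lemma 6, give each edge of the MST of a bottom set the values ℓ_e = g_e = 2a. Give each edge of F in band L the values

$$\ell_e=(1+\varepsilon)L,\qquad g_e=j_e+\varepsilon L.$$

By (14), edges of the first kind contribute at most 1/2 to each sum in the hypotheses of Lemma 6. By (F1) and (7), edges of the second kind contribute at most Σ_{L>a} 4(L+1)2^{−εL} ≤ 1/2. So the lemma applies.

Each edge of the first kind is charged at most 5a·w_e. By (1), these edges have total length at most 2c_t, so their total charge is at most 10ε OPT. Each edge of F is charged at most 1 + 6ε times its price.

By (F3), the whole hierarchy costs at most

$$\mathrm{OPT}_{\rm long}+\mathrm{OPT}_{\rm short}/\theta+O(\varepsilon)\,\mathrm{OPT}\le\bigl(1/\theta+O(\varepsilon)\bigr)\mathrm{OPT}.$$

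This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Now OPT, P_t and c_t refer to an optimal hierarchy for st. Let w₁ ≥ w₂ ≥ … be the edge lengths of an MST of X.

For each a ∈ [A, A′], let F consist of the MST edges of length at most r(a). Fix a set Z containing one point from each component of F, so |Z| ≤ 2^a. Enumerate the candidates of Section 4.3 for this Z only. There are O_ε(1) candidates in all.

For the spanning tree of each bottom set Ŝ, use Lemma 6(a) with these values:

- ℓ_e = a + 1 on the edges of the MST of S;
- ℓ_e = (1+ε) log i + log(2k+2) on the edge of F that has rank i in the MST of X.

The hypothesis holds because Σ_i i^{−1−ε} ≤ k + 1. Let U_S be the resulting bound. Define the candidate's *score* as

$$\sum_{S\text{ upper}}\Bigl(\mathrm{st}(S)+\sum_{z\in S}w(T_z)\Bigr)+\sum_{S\text{ bottom}}U_S.$$

We can compute st(S) in polynomial time, since |S| is bounded and some optimal tree uses at most |S| additional vertices. So we can find a candidate of minimum score. From it we construct a hierarchy, and a tree for each cluster, of total length at most that score.

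It remains to exhibit a small score. Inequality (10) used only Lemma 5 with Y = X, so it also holds here. Hence some a satisfies ka·w(F) ≤ 4ε OPT. Choose t < ka with c_t ≤ OPT/(ka). Restrict the optimal hierarchy to Z, with bottom sets given by P_t.

Since st is monotone, the upper sets contribute at most Σ_{t′<t} c_{t′} + t·w(F). By (1), the bottom sets contribute at most

$$O(a)\,c_t+O(a)\,w(F)+(1+O(\varepsilon))\sum_{i\in F}w_i\log i.$$

The first bound of Lemma 5 gives Σ_{t′≥t} c_{t′} ≥ Σ_{i∈F} w_i(log i − t). Combining these estimates, the score is at most (1 + O(ε)) OPT. This proves the first assertion.

For the fast algorithm, replace st(S) in the score by m(S)/2. This does not increase the score, and m(S) takes O_ε(1) time to compute. Choose a candidate of minimum modified score and use the randomized form of Lemma 6. By (1), the expected m-cost is at most twice the modified score. The optimal st-cost is at most the optimal m-cost, so the ratio is 2 + O(ε). ∎

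## 6. Proof of Theorem 3

We use Feige's theorem on maximum coverage [4, proof of Theorem 5.3]. For every fixed η > 0, given sets S₁,…,S_q ⊆ [N] and an integer κ ≤ q, it is NP-hard to distinguish these two cases:

- **Yes:** some κ of the sets cover [N].
- **No:** any κ of the sets leave at least (1/e − η)N elements uncovered.

Take 1/η to be an integer. By replicating elements, assume that N ≥ q/η and that N is sufficiently large. Choose a prime p with N^{2/η} ≤ p ≤ 2N^{2/η}, and put Λ = log p.

### The metric

Create a *hub* (j,z) for each j ∈ [q] and z ∈ 𝔽_p. For each (α,β) ∈ 𝔽_p², create a *copy* consisting of N *clients*, one for each element, and κ *selectors*. The hubs of this copy are (j, α+βj) for j ∈ [q]. Each hub serves p copies, and two distinct hubs serve at most one common copy.

The distances between distinct points are as follows:

- A client is at distance 1 from the j-th hub of its copy if its element lies in S_j.
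- A client is at distance 3/2 from each selector of its copy.
- All other distances are 2.

These values lie in [1,2], so they define a metric. There are ν = Np² clients and at most 2ην other points.

### The Yes case

Assign each element to one of the κ covering sets that contains it. In each copy, form a *bundle* from the i-th selector and the clients assigned to the i-th covering set. Attach this bundle to the corresponding hub of the copy. A *group* is a hub together with its attached bundles, of which there are at most p.

Build a hierarchy by balanced splitting in three stages.

1. Separate the qp groups. This takes at most (1+η)Λ levels. Each level costs at most (1+4η)ν, since every client can be joined to its hub.
2. Split each group into its hub and its bundles. This takes at most (1+η)Λ levels. Each level costs at most (3/2+4η)ν, since every client can be joined to its selector.
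3. Split the bundles. This takes at most ηΛ levels, each costing O(ν).

The total cost is at most (5/2 + O(η))νΛ.

### The No case

Fix any hierarchy. For a client x, let d_x be its depth. Let h_x count the clusters containing x and a hub at distance 1 from x. Let s_x count the clusters containing x and a selector of its copy.

Sum, over the nonsingleton clusters containing x, the distance from x to its nearest neighbour in the cluster. The result is

$$\varphi_x=d_x+\tfrac12(d_x-h_x)+\tfrac12\bigl(d_x-\max(h_x,s_x)\bigr).$$

In a rooted MST, each nonroot point pays at least its nearest-neighbour distance for its parent edge. So the hierarchy costs at least Σ_x φ_x − 2|X|.

Let u ∈ {1, p^{1−η}}. Call x *u-exceptional* if d_x < 3Λ and some cluster with at least u hubs lies at most log(u·p^{1−η}) levels above x. At each depth, at most qp/u clusters contain at least u hubs. Each has at most u·p^{1−η} leaves within that many levels. Hence the number of exceptional clients is O(Λqp^{2−η}) = o(ν). We discard them.

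Put Λ′ = (1−η)Λ − 1. Call a cluster *big* if it has at least p^{1−η} hubs, and let b_x count the big clusters containing x. The root is big. Each remaining client either has φ_x ≥ d_x ≥ 3Λ or satisfies

$$d_x-h_x\ge\Lambda',\qquad d_x-b_x\ge2\Lambda'.$$

In both cases φ_x ≥ (5/2)Λ′. Moreover,

$$\min(h_x,s_x)\le b_x\quad\Longrightarrow\quad\varphi_x\ge3\Lambda'. \tag{15}$$

To check this when d_x < 3Λ, note that the first term of φ_x is at least 2Λ′. If h_x ≤ b_x, the second term is at least Λ′. If s_x ≤ b_x < h_x, the second and third terms are each at least Λ′/2.

The maximal clusters that are not big partition X. Call them *blocks*. At most qp·p^{1−η} pairs of hubs share a block, and each pair serves at most one common copy. So all but o(p²) copies have their hubs in distinct blocks.

In such a copy, the blocks containing its κ selectors contain at most κ of its hubs. The corresponding sets leave at least (1/e − η)N elements uncovered. The block of an uncovered client cannot contain both a selector of its copy and a hub at distance 1 from the client. So (15) applies to each such client that was not discarded.

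The hierarchy therefore costs at least (5/2 + 1/(2e) − O(η))νΛ. As η → 0, the ratio of this bound to the Yes bound tends to 1 + 1/(5e). ∎

## 7. Proof of Theorem 4

We use shifted grids [1, 6], with diagonal shifts of odd denominator as in Chan [2]. Recall that per is monotone and that 2 diam(C) ≤ per(C) ≤ 4 diam(C). Enlarging a convex set by distance x adds 2πx to its perimeter.

### The algorithm

Normalize so that X ⊂ [0,1]² and the longer side of its bounding box has length 1. Let k be a large odd integer. Choose σ ∈ {0,…,k−1} and b ∈ {1,…,k} independently and uniformly. Translate X by (σ/k, σ/k).

Use the nested grids of half-open square cells of side R_i = 2^{b−ik}, for i ≥ 0. One cell of side R₀ contains X, and R₁ ≤ 1.

Consider each cell Q of side R_i that has at least two nonempty subcells of side R_{i+1}. Choose one representative point from each nonempty subcell, obtaining a set Y_Q of at most 4^k points. Find an optimal hierarchy on Y_Q by exhaustive search. Then replace each representative by all the points of its subcell.

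These local hierarchies together form a hierarchy on X. The replacement adds at most 2π√2·R_{i+1} < 9R_{i+1} to each perimeter. So the cost is at most the *score*, defined as the sum over these cells Q of the optimum for Y_Q plus 9R_{i+1}(|Y_Q| − 1).

### Bounding the score

Fix an optimal hierarchy H*. Let N_i be the number of its clusters of diameter at least R_i. Then N₀ = 0, and N_i ≥ 1 for i ≥ 1.

The maximal clusters of diameter less than R_i partition X into N_i + 1 *pieces*. Each piece meets at most four cells of side R_i. So for i ≥ 1 there are at most 8N_i incidences between pieces and cells. In particular, there are at most 8N_i nonempty cells of side R_i.

For a cell Q of side R_i, build a comparison hierarchy on Y_Q. First restrict the subhierarchy of each piece to Y_Q. Then merge the resulting nonempty sets in any order. Over all cells of side R_i there are at most 8N_i such merges, and none if i = 0. Each merge costs at most 4R_i.

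Every other nonsingleton cluster has the form C ∩ Y_Q, where C ∈ H* meets Q and diam(C) < R_i. For a fixed Q, different clusters come from different C. If diam(C) < R_{i+1}, bound the perimeter by 4R_{i+1}. Otherwise bound it by per(C). The local hierarchies at this scale have at most 8N_{i+1} nonsingleton clusters in total.

For a nonsingleton C ∈ H*, let i(C) be the index i with R_{i+1} ≤ diam(C) < R_i. Let γ(C) ≤ 4 be the number of cells of side R_{i(C)} that C meets. We have shown

$$\text{score}\le\sum_C\gamma(C)\,\mathrm{per}(C)+136\sum_{i\ge1}N_iR_i, \tag{16}$$

where 136 = 8(4 + 4 + 9).

### Averaging over shifts

Each power of two occurs among the R_i with probability at most 1/k. Summing geometric series gives

$$\mathbb E\sum_iN_iR_i\le\sum_C\frac{2\,\mathrm{diam}(C)}k\le\frac{\mathrm{OPT}}k,\qquad \mathbb E\,\frac{\mathrm{diam}(C)}{R_{i(C)}}\le\frac2k.$$

Now fix b. If i(C) = 0, then γ(C) = 1. Otherwise R = R_{i(C)} equals 2^{−j} for some j ≥ 0. Since k is odd, σ/k modulo R is uniform on the k multiples of R/k. So in each coordinate direction the grid splits C with probability at most diam(C)/R + 1/k. It follows that

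$$\mathbb E\,\gamma(C)\le1+3\cdot2\,(2/k+1/k)=1+18/k.$$

By (16), the expected score is at most (1 + 154/k) OPT.

Take k ≥ 154/ε, try all k² pairs (σ,b), and keep the one with the smallest score. For each pair, at most n − 1 cells need processing. They can be read from a compressed quadtree, built in O(n log n) time [3, 5], and each takes O_ε(1) time. ∎
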